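\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{keylemma}[theorem]{Key Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem*}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gitman and Hamkins that, if $\ZFC$ is
consistent, its countable computably saturated models satisfy all the
multiverse axioms. The proof rests on one elementary lemma about definable
structures, and uses no standard systems, overspill or resplendency.
\end{abstract}

\title{A short proof of the Gitman--Hamkins multiverse theorem}
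\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

According to the multiverse view of Hamkins \cite{Ham12}, set theory studies
many universes, none of which is privileged. Each of them can be enlarged by
forcing, and each looks countable and ill-founded from some other. Gitman and
Hamkins \cite{GH10} turned these principles into mathematical conditions on a
\emph{multiverse}, meaning a nonempty collection of models of $\ZFC$, whose
members are called \emph{universes}. Here is their list, in which the last
three items grew out of a suggestion of Reitz. Throughout the article,
``definable'' allows parameters.

\begin{definition}[Multiverse Axioms]\label{def:axioms}
A multiverse $\MM$ satisfies the axioms below if the stated conditions hold
for every $M\in\MM$.
\begin{enumerate}
\item \emph{Realizability.} Each definable class of $M$ that $M$ regards as a
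 model of $\ZFC$ belongs to $\MM$.
\item \emph{Forcing Extension.} For each forcing notion $\PP\in M$, some
 $M$-generic filter $G\subseteq\PP$ has $M[G]\in\MM$.
\item \emph{Class Forcing Extension.} The same holds for each
 $\ZFC$-preserving class forcing notion $\PP$ of $M$.
\item \emph{Countability.} Some universe has $M$ as a set and believes it to
 be countable.
\item \emph{Wellfoundedness Mirage.} Some universe has $M$ as a set and
 believes its $\omega$ to be ill-founded.
\item \emph{Reverse Ultrapower.} Some universe has an ultrafilter on its
 $\omega$ whose internal ultrapower is $M$.
\item \emph{Strong Reverse Ultrapower.} For each ultrafilter $U$ of $M$, on
 any set, some universe has an ultrafilter $U_0$ whose internal ultrapower is
 $M$, with the ultrapower map sending $U_0$ to $U$.
\item \emph{Reverse Embedding.} For each elementary embedding $j\colon M\to N$
 definable in $M$, some universe $M_0$ defines an elementary embedding
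 $j_0\colon M_0\to M$ with $j_0(j_0)=j$. Here $j_0(j_0)$ is obtained by reading
 the definition of $j_0$ in $M$, with its parameter $a$ replaced by $j_0(a)$.
\end{enumerate}
\end{definition}

A few words are needed on how to read these conditions. A structure
$N=\langle D,E\rangle$ is \emph{definable in $M$} if $D\subseteq M$ and
$E\subseteq D^2$ are definable in $M$. This includes the structures that are
elements of $M$. By Scott's trick it also includes quotients by definable
congruences, such as internal ultrapowers. In (8) the target $N$ is definable
in this sense, and $M$ verifies elementarity formula by formula. As in
\cite{GH10}, universes are identified up to isomorphism. For instance, $M$ is
a set in a universe if it is isomorphic to a structure belonging to that
universe, which is not required to believe that the structure satisfies
$\ZFC$.

Since $M$ may be ill-founded, the extension $M[G]$ is as usual the class of
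$\PP$-names modulo $=_G$, with membership $\in_G$, where
\[
\sigma=_G\tau\iff\exists p\in G\ (p\Vdash\sigma=\tau),\qquad
\sigma\in_G\tau\iff\exists p\in G\ (p\Vdash\sigma\in\tau).
\]
A class forcing notion is a definable one, a generic filter meets every
definable dense class, and $\ZFC$-preserving has its usual meaning of tame. We
need only two standard properties of such forcing: $M[G]\models\ZFC$ for every
generic $G$, and the two forcing relations above are definable in $M$. For
class forcing the latter is due to Stanley; see \cite{HKS,GHHSW}.

Gitman and Hamkins showed that the Wellfoundedness Mirage can hold only when
all universes are computably saturated, and they proved the following theorem.

\begin{maintheorem}[Gitman and Hamkins \cite{GH10}]\label{thm:main}
Assume that $\ZFC$ is consistent. Then the countable computably saturated
models of $\ZFC$ form a multiverse satisfying axioms \textup{(1)--(8)}.
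\end{maintheorem}

Their proof, which Gorbow and Leigh \cite[\S6.2]{GL} later carried over to
other theories, goes through a classification of these models by theory and
standard system. To obtain it, they show that complete types are coded in the
standard system and that coded types are realized. To apply it, they compare
the standard systems of the models concerned. Two overspill arguments supply
the saturation of internal models and the existence of an internal model with
the right theory.

All of these steps can be omitted. Whenever the proof compares two models, one
of them is definable in the other. A single computable type in the outer model
can then say that an element of one and an element of the other satisfy the
same formulas, so there is nothing to code and only one model whose saturation
matters. This gives Key Lemma~\ref{lem:key}, and each axiom follows by
applying that lemma to a suitable definable structure.

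The ingredients are classical. The Key Lemma is a form of the argument of
Barwise and Schlipf for computably saturated pairs of models. The plan of
finding a copy of $M$ inside $M$, forcing over a copy that is seen to be
countable, and reversing an embedding by an isomorphism is that of
\cite{GH10}. The contribution here is to carry out the whole plan with the Key
Lemma alone.

\section{Definable Structures in Computably Saturated Models}

A structure is \emph{computably saturated}, or recursively saturated
\cite{BS76}, if it realizes every finitely satisfiable type $p(\bar x,\bar a)$
for which $p(\bar x,\bar y)$ is a computable set of formulas and $\bar a$ is a
finite tuple of parameters. Computably enumerable types are then covered too,
since an enumeration $\varphi_0,\varphi_1,\dots$ may be replaced by the
computable set of conjunctions $\varphi_0\wedge\dots\wedge\varphi_n$. For
completeness we recall why such models exist.

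\begin{lemma}\label{lem:exist}
If $\ZFC$ is consistent, it has a countable computably saturated model.
\end{lemma}

\begin{proof}
A countable model has only countably many finitely satisfiable computable
types with finitely many parameters. By compactness and the
L\"owenheim--Skolem theorem, a countable elementary extension realizes them
all. Start with a countable model of $\ZFC$, repeat this step $\omega$ times,
and take the union of the chain.
\end{proof}

Barwise and Schlipf proved that two elementarily equivalent countable
structures are isomorphic if they are computably saturated as a pair (see
\cite{BS76} and \cite[\S2.4]{CK90}). When one structure is definable in the
other, their back-and-forth argument takes the following form.

\begin{keylemma}\label{lem:key}
Let $M$ be a countable computably saturated model of $\ZFC$, and let $N$ be a
structure definable in $M$.
\begin{enumerate}
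\item[(a)] $N$ is countable and computably saturated.
\item[(b)] If $(M,\bar a)\equiv(N,\bar b)$, where $\bar a$ and $\bar b$ are
 finite and possibly empty tuples, then $(M,\bar a)\cong(N,\bar b)$.
\end{enumerate}
\end{keylemma}

\begin{proof}
Write $N=\langle D,E\rangle$, and obtain $\varphi^N$ from $\varphi$ by
restricting quantifiers to $D$ and replacing $\in$ by $E$. This translation is
computable and involves only the finitely many parameters defining $N$. For
tuples $\bar d$ from $D$, we have $N\models\varphi(\bar d)$ if and only if
$M\models\varphi^N(\bar d)$.

(a) Countability is clear. If a computable type $p(\bar x,\bar b)$ is finitely
satisfiable in $N$, then
$\{\bar x\in D\}\cup\{\varphi^N(\bar x,\bar b)\mid\varphi\in p\}$ is finitely
satisfiable in $M$. A tuple realizing this type in $M$ realizes $p$ in $N$.

(b) Suppose that $(M,\bar a)\equiv(N,\bar b)$, and consider the computable set
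\[
\Gamma(x,y)=\{y\in D\}\cup
\{\varphi(\bar a,x)\leftrightarrow\varphi^N(\bar b,y)\mid
\varphi\text{ a formula}\}.
\]
A pair $(c,d)$ satisfies $\Gamma$ in $M$ exactly when $d\in D$ and
$(M,\bar a,c)\equiv(N,\bar b,d)$.

Fix $c\in M$. Given $\varphi_1,\dots,\varphi_n$, let $\psi$ be the conjunction
of those formulas $\varphi_i$ and $\neg\varphi_i$ that hold of $(\bar a,c)$ in
$M$. Then $M\models\exists x\,\psi(\bar a,x)$, so
$N\models\exists y\,\psi(\bar b,y)$, and any witness satisfies the $n$
corresponding biconditionals. Thus $\Gamma(c,y)$ is finitely satisfiable in
$M$, and hence realized. If instead we fix $d\in D$, the same reasoning, with
$\psi$ chosen to hold of $(\bar b,d)$ in $N$, shows that $\Gamma(x,d)$ is
realized in $M$.

So the equivalence $(M,\bar a)\equiv(N,\bar b)$ can be extended to include any
given element on either side. Alternating along enumerations of $M$ and $N$
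produces the isomorphism.
\end{proof}

The next lemma is from \cite{GH10}, where earlier results of Schlipf and
Ressayre are also discussed. The proof below begins with the idea behind a
theorem of Barwise and Schlipf, that a countable computably saturated model of
$\ZF$ is isomorphic to one of its own $V_\alpha$ (see \cite{Sch78} and
\cite[Theorem~1.1]{Ena}). We use the Reflection Theorem: for any finitely many
sentences $\sigma$, $\ZFC$ proves that there are arbitrarily large $\alpha$
for which all the equivalences $\sigma\leftrightarrow\sigma^{V_\alpha}$ hold.
Recall also that for a structure $m\in M$ and a standard formula $\varphi$,
the satisfaction relation computed in $M$ agrees with the true one, by
induction on $\varphi$.

\begin{lemma}\label{lem:copy}
Each countable computably saturated model $M$ of $\ZFC$ is isomorphic to a
structure $m\in M$ that $M$ believes to be countable and to have an
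ill-founded $\omega$.
\end{lemma}

\begin{proof}
By reflection, the computable type
\[
\{\alpha\text{ is an ordinal above }\omega\}\cup
\{\sigma\leftrightarrow\sigma^{V_\alpha}\mid\sigma\text{ a sentence}\}
\]
is finitely satisfiable in $M$. Let $\alpha$ realize it. Working in $M$, add
to the theory of $\langle V_\alpha,\in\rangle$ constants $c_n$ for
$n\in\omega$, with axioms saying that $c_n$ is a natural number and
$c_{n+1}\in c_n$. Every finite part of this theory can be satisfied in
$V_\alpha$, so it has a countable model. Let $m$ be that model with the
constants dropped. The $c_n$ show that its $\omega$ is ill-founded.

Outside $M$, we have $m\equiv V_\alpha^M\equiv M$, and so $m\cong M$ by Key
Lemma~\ref{lem:key}(b).
\end{proof}

Gitman and Hamkins remark that many of their lemmas could be approached
through resplendency, and \cite{Ena} derives the theorem on $V_\alpha$ in that
way. That approach depends on the theorem that countable computably saturated
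models are resplendent, whose proof is a Henkin construction in an expanded
language. We have not needed it.

\section{Proof of the Main Theorem}

We can now verify the axioms.

\begin{maintheorem*}
Assume that $\ZFC$ is consistent. Then the countable computably saturated
models of $\ZFC$ form a multiverse satisfying axioms \textup{(1)--(8)}.
\end{maintheorem*}

\begin{proof}
Let $\MM$ be the collection of these models, which is nonempty by
Lemma~\ref{lem:exist}. Fix $M\in\MM$, and let $m\in M$ be the copy of $M$
given by Lemma~\ref{lem:copy}.

\emph{Realizability.} By Key Lemma~\ref{lem:key}(a), every model of $\ZFC$
definable in $M$ belongs to $\MM$. This gives (1).

\emph{Forcing.} Let $\PP$ be a set forcing notion or a $\ZFC$-preserving class
forcing notion of $M$. The isomorphism $M\cong m$ carries it to such a notion
$\QQ$ of $m$, so it is enough to find an extension of $m$ by $\QQ$ in $\MM$.
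In $M$, the structure $m$ is a countable set. Hence $M$ can list as
$\langle D_n\mid n\in\omega\rangle$ the dense subsets of $\QQ$ that it
considers definable over $m$, choose a descending sequence of conditions
$q_n\in D_n$, and form the filter $G$ that they generate. Every dense class of
$m$ is defined by a standard formula and therefore occurs in the list. So $G$
really is $m$-generic, and $m[G]\models\ZFC$. Since $m$ and $G$ are elements
of $M$, the names of $m$ and the relations $=_G$ and $\in_G$ are definable in
$M$. Thus $m[G]\in\MM$ by Key Lemma~\ref{lem:key}(a). This gives (2) and (3).

\emph{Countability and Wellfoundedness Mirage.} The universe $M$ contains the
copy $m$ of $M$, and believes that $m$ is countable with an ill-founded
$\omega$. This gives (4) and (5).

\emph{Reverse Embedding.} Let $j\colon M\to N$ be elementary, with $j$ and $N$
definable in $M$ from a parameter $a$. Then $(M,a)\equiv(N,j(a))$, so Key
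Lemma~\ref{lem:key}(b) lets us identify $N$ with $M$ in such a way that $j(a)$
is identified with $a$. Under this identification, $j$ becomes an embedding
$j_0\colon M_0\to M$, defined in $M_0=M$ from $a$, with $j_0(a)=a$. The
iterate $j_0(j_0)$ is given by the same definition, read in $M$ with the
parameter $j_0(a)=a$, and so it is $j$. This gives (8).

\emph{Reverse Ultrapowers.} Given an ultrafilter $U$ of $M$, apply the last
paragraph with $a=U$ to the ultrapower map, which is elementary by
\L o\'s's theorem. This presents $M$ as the internal ultrapower of $M_0$ by
$U$, with $j_0(U)=U$, which is (7). Taking $U$ to be a nonprincipal
ultrafilter on $\omega$ in $M$ gives (6).
\end{proof}

In (4)--(8) the witnessing universe was $M$ itself, with $M$ identified with a
structure defined inside it. A reader who wants a distinct universe, and
equality in place of identification, may rename the elements of the outer
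model so that the inner structure becomes literally $M$. The renamed model is
still in $\MM$.

Every witness in the proof was definable in the universe with which we began.
The same proof therefore applies to much smaller multiverses.

\begin{corollary}
Let $\MM$ be a nonempty collection of countable computably saturated models of
$\ZFC$ that contains, up to isomorphism, every model of $\ZFC$ definable in
one of its members. Then $\MM$ satisfies axioms \textup{(1)--(8)}. In
particular, this holds for the countable collection of models of $\ZFC$
definable in any one countable computably saturated model of $\ZFC$.\qed
\end{corollary}

\end{document}
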